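\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Confocal blow-ups and optimal planar regularity\\ for the double obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the double obstacle problem in $\R^n$ with quadratic obstacles $p^1\le p^2$ that touch only at the origin. For $n=2$, Aleksanyan classified the blow-ups and proved that four $C^{1,\gamma}$ arcs form the free boundary at a double-cone point. We improve both results.

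If $\Delta p^1+\Delta p^2=0$, in particular for every constraint $|u|\le p$, we classify the blow-ups in all dimensions. They are polynomials, halfspace solutions, or explicit solutions whose coincidence sets are two confocal elliptic cones. This classification extends to an open set of obstacles containing two further explicit families. For arbitrary obstacles it holds for all blow-ups with a convex coincidence set.

In the plane we parametrise all solutions near a double-cone point by two convergent power series. This gives the optimal regularity of the four arcs. They are real analytic when the opening angle of the noncoincidence sectors is $\pi/k$ with $k$ an integer.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $p^1,p^2$ be quadratic forms on $\R^n$ such that
\begin{equation}\label{data}
A:=D^2(p^2-p^1)\ \text{ is positive definite},\qquad \lambda_1:=\Delta p^1<0<\lambda_2:=\Delta p^2 .
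\end{equation}
A minimiser of the Dirichlet integral in $B_1$ under the constraint $p^1\le u\le p^2$ is locally $C^{1,1}$, and it solves the normalised double obstacle problem
\begin{equation}\label{dop}
p^1\le u\le p^2,\qquad \Delta u=\lambda_1\chi_{\{u=p^1\}}+\lambda_2\chi_{\{u=p^2\}} .
\end{equation}
We write
\[
\C_i:=\{u=p^i\},\qquad \varGamma_i:=\partial\C_i,\qquad \Omega_{12}:=\{p^1<u<p^2\}.
\]
Away from the origin, \eqref{dop} is locally the classical obstacle problem. At the origin, a Weiss monotonicity formula shows that every blow-up $\lim r_j^{-2}u(r_jx)$ is homogeneous of degree two \cite{Ale}. A solution of \eqref{dop} in $\R^n$ with this homogeneity will be called a \emph{homogeneous solution}.

If one of its coincidence sets is a null set, a homogeneous solution solves the classical obstacle problem. By \cite{Caf} it is then a polynomial or a \emph{halfspace solution}, that is,
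\[
u=p^1-\tfrac{\lambda_1}{2}(x\cdot e)_+^2\quad\text{or}\quad u=p^2-\tfrac{\lambda_2}{2}(x\cdot e)_+^2,\qquad |e|=1.
\]
It remains to find the \emph{two-sided} solutions, by which we mean the homogeneous solutions with $|\C_1|>0$ and $|\C_2|>0$. The simplest one is $x_1|x_1|+x_2|x_2|$ in $\R^2$, with $p^2=-p^1=|x|^2$.

Aleksanyan \cite{Ale} found all two-sided solutions in the plane. They are double-cone solutions: $\C_1$ and $\C_2$ are sectors, separated by two sectors of the same opening $\vartheta\in(0,\pi)$. She proved that a double-cone blow-up is unique, and that the free boundary near the origin then consists of four $C^{1,\gamma}$ arcs. She also constructed an axially symmetric example in $\R^3$, and left the classification in $\R^3$ open. Her classification uses that a harmonic function of degree two in a planar sector is a polynomial, which is false for $n\ge3$. A different regime of the double obstacle problem, where a thickness condition leads to halfspace blow-ups, is treated in \cite{LPS}.

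\subsection{Summary of the results}

Section 2 contains the energy identities on which the paper rests. In Section 3 we write down two-sided solutions whose coincidence sets are confocal elliptic cones, and call them \emph{confocal solutions}. For arbitrary $n$ and arbitrary obstacles, we show that a two-sided solution is confocal if and only if one of its coincidence sets is convex (Theorem \ref{criterion}).

We then remove all assumptions on the solution. In every dimension, \emph{each homogeneous solution is a polynomial, a halfspace solution or a confocal solution} in the following cases.

\medskip
\textbf{\textit{Case 1:}} $\lambda_1+\lambda_2=0$, with no condition on $A$ (Theorem \ref{case1}). This is the main case. After subtracting a harmonic polynomial it is the problem $|u|\le p$, and it contains the explicit double-cone examples of \cite{Ale}. The nonzero odd solutions are in bijection with the unit eigenvectors of $A$. Thus there are exactly $2n$ of them if the eigenvalues are simple.

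\textbf{\textit{Case 2:}} At most one of the distinct eigenvalues of $A$ is less than $\min(|\lambda_1|,\lambda_2)$ (Theorem \ref{case2}).

\textbf{\textit{Case 3:}} $A$ has at most two distinct eigenvalues (Theorem \ref{case3}). This covers all obstacles in $\R^2$ and all axially symmetric obstacles in $\R^n$.
\medskip

In Section 7 we show that the set of obstacles for which the classification holds is open. We expect that it contains all obstacles satisfying \eqref{data}, but we have not proved this. In $\R^3$ an exception would require $\lambda_1+\lambda_2\neq0$ and three distinct eigenvalues, at least two of them below $\min(|\lambda_1|,\lambda_2)$.

In Section 8 we return to the plane and describe all solutions near a double-cone point (Theorem \ref{plane}). The four arcs are real analytic up to the origin if $\pi/\vartheta$ is an integer, as it is for the obstacles $\pm|x|^2$. For every other angle we find the optimal H\"older exponent (Corollary \ref{optimal}).

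Several ideas come from elsewhere. The formula for the confocal solutions is a conical version of the classical potential of a shell between confocal ellipsoids, see \cite[Section 3]{KLS}. The converse problem for bounded shells is the subject of the preprint \cite{Conf}. Comparison with an explicit quadric goes back to Dive \cite{Dive}, and is central in the classification of global solutions of the obstacle problem \cite{EFW}. Symmetry is derived from reflections and a Morse index bound in \cite{PW}, among other places. Section 8 follows the conformal mapping and reflection approach to planar free boundaries, see \cite{KS,Sak}.

The difficulty here is that there is no comparison principle for homogeneous solutions, because the energy has $n+1$ negative directions. We compensate for them with test functions that have a crease along a well chosen hyperplane (Lemma \ref{crease} and Proposition \ref{odd}).

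\section{Gaussian energy identities for homogeneous solutions}

For a homogeneous solution $u$ we put
\[
w:=u-p^1\ge0,\qquad v:=p^2-u\ge0,\qquad \mu_i:=|\lambda_i|\chi_{\C_i},
\]
so that $\Delta u=\mu_2-\mu_1$. The function $u^*(x):=-u(-x)$ is a solution with obstacles $-p^2\le-p^1$ and the same matrix $A$. This allows us to exchange the roles of $\C_1$ and $\C_2$.

Let $g(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$ and $\E\phi:=\int\phi g\,dx$. For $k=1,2$, and for locally Lipschitz functions that are homogeneous of degree $k$, set
\[
B_k(\phi,\psi):=\E[k\phi\psi-\nabla\phi\cdot\nabla\psi],\qquad B:=B_2 .
\]
Integration by parts gives $B(\phi,\psi)=\E[\phi\Delta\psi]$ if $\psi\in C^{1,1}$. If $\phi=\sum\phi_j$ is the Hermite expansion, then $B_k(\phi,\phi)=\sum(k-j)\E\phi_j^2$. Hence:
\begin{enumerate}
\item[(H1)] If $\E\phi=0$, then $B_1(\phi,\phi)\le0$, with equality only if $\phi$ is linear.
\item[(H2)] If $\E\phi=0$ and $\E[x\phi]=0$, then $B(\phi,\phi)\le0$, with equality only if $\phi$ is a harmonic quadratic form.
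\end{enumerate}
We write $x=(x',x_n)$, and define
\[
h_1:=(x_n)_-^2,\qquad h_2:=(x_n)_+^2,\qquad k_j:=x_j|x_n|\quad(j<n).
\]

\begin{lemma}\label{crease}
Let $z\in C^{1,1}$ be homogeneous of degree two, with $B(z,k_j)=0$ for all $j<n$. Then
\[
B(z,z)\le B(z,h_1)^2+B(z,h_2)^2 .
\]
If both sides vanish, then $z$ is a harmonic quadratic form.
\end{lemma}

\begin{proof}
The measure $\Delta k_j$ is carried by $\{x_n=0\}$. So $B(k_j,\phi)=0$ whenever $\phi$ vanishes on this hyperplane, in particular for $\phi=k_l$ and $\phi=h_i$. Moreover $B(h_i,h_l)=\delta_{il}$.

By parity, the map $\psi\mapsto(\E\psi,\E[x\psi])$ is a bijection from the span of the $h_i$ and $k_j$ onto $\R^{n+1}$. Choose $\psi=\sum c_ih_i+\sum d_jk_j$ so that (H2) applies to $z-\psi$. Then
\[
0\ge B(z-\psi,z-\psi)=B(z,z)-\sum_iB(z,h_i)^2+\sum_i\big(c_i-B(z,h_i)\big)^2,
\]
which proves the inequality. If both of its sides vanish, then $c_i=0$ and $z-\psi$ is a harmonic quadratic form. Since $z\in C^1$, all $d_j$ vanish as well.
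\end{proof}

For a harmonic quadratic form $h$ we have $\E[h\Delta u]=B(h,u)=0$. Also $\E[|x|^2\mu_i]=n\E\mu_i$ by homogeneity. Therefore
\begin{equation}\label{N}
N:=\E[(x\otimes x-I)\mu_1]=\E[(x\otimes x-I)\mu_2],\qquad \tr N=0 .
\end{equation}

\begin{lemma}\label{matrix}
For every homogeneous solution, $B_1(\partial_iw,\partial_jw)=(AN)_{ij}$. In particular $AN=NA$. If $u$ is two-sided, then the following hold.
\begin{enumerate}[(a)]
\item $ANe\cdot e<0$ whenever $e\ne0$ and $\E\partial_ew=0$. The matrix $N$ has one positive and $n-1$ negative eigenvalues.
\item Neither $\C_1$ nor $\C_2$ contains a halfspace.
\item The set $\{w>0\}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, $\operatorname{div}(g\nabla\partial_jw)+g\,\partial_jw=g\,\partial_j\Delta u$ in the sense of distributions. Testing with $\partial_iw$ gives
\[
B_1(\partial_iw,\partial_jw)=\E[(x_j\partial_iw-\partial_{ij}w)(\mu_2-\mu_1)].
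\]
Almost everywhere on $\C_1$ we have $\nabla w=0$ and $D^2w=0$. Almost everywhere on $\C_2$ we have $\nabla w=Ax$ and $D^2w=A$. This proves the identity.

(a) The function $\partial_ew$ vanishes on $\C_1$ and equals $Ae\cdot x$ on $\C_2$, so it is not linear. The first claim follows from (H1). Thus $AN$ has at least $n-1$ negative eigenvalues. Diagonalising $A$ and $N$ together, we see that the same is true of $N$. Finally, $\tr N=0$.

(b) Suppose that $w$ vanishes on a halfspace, whose boundary we may take to contain $0$. Applying (H1) to the odd reflection of $\partial_ew$ across this boundary gives $ANe\cdot e\le0$ for all $e$. This contradicts (a).

(c) For each component $D$ of $\{w>0\}$, the function $p^1+w\chi_D$ is again a homogeneous solution. Choose $D$ with $|D\cap\C_2|>0$. By (a), some directional derivative $\xi$ of $w\chi_D$ has $B_1(\xi,\xi)>0$, and then $\E\xi\ne0$ by (H1).

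Let $D'$ be another component, and take coordinates in which $A=\operatorname{diag}(a_j)$. The functions $\xi_j=\partial_j(w\chi_{D'})$ satisfy $\sum a_j^{-1}B_1(\xi_j,\xi_j)=0$, by the identity and \eqref{N}. So $B_1(\xi_j,\xi_j)\ge0$ for some $\xi_j\not\equiv0$. Choose $s$ with $\E[\xi_j-s\xi]=0$. Since $B_1(\xi,\xi_j)=0$, (H1) shows that $s=0$ and that $\xi_j$ is linear. This is impossible, because $\xi_j=0$ in $D$.
\end{proof}

\section{Characterisation of blow-ups in $\R^n$}

\subsection{Examples}

Fix $b_1,\dots,b_{n-1}>0$, and put $b_n=0$. For $0<t^2<\min_{j<n}b_j$ define
\[
D(t):=\prod_{j<n}(b_j-t^2)^{-1/2},\qquad
\Phi_j(t):=\int_0^t\frac{D(s)\,ds}{b_j-s^2}\quad(j<n),\qquad
\Phi_n(t):=\frac{D(t)}t-\sum_{j<n}\Phi_j(t).
\]
All the $\Phi_j$ are odd. Since $D'=tD\sum_{j<n}(b_j-t^2)^{-1}$, we have
\begin{equation}\label{Phiprime}
\Phi_j'(t)=\frac{D(t)}{b_j-t^2}\qquad\text{for all }j\le n .
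\end{equation}
Set
\[
q_t(x):=\frac12\sum_{j\le n}\Phi_j(t)x_j^2,\qquad
\rho_t(x'):=\Big(\sum_{j<n}\frac{x_j^2}{b_j-t^2}\Big)^{1/2},
\]
so that $\Delta q_t=D(t)/t$. For $t_1<0<t_2$ in the above range, consider the convex elliptic cones
\[
E_1:=\{x_n\le t_1\rho_{t_1}(x')\},\qquad E_2:=\{x_n\ge t_2\rho_{t_2}(x')\}.
\]
For $x'\ne0$ the function $t\mapsto t\rho_t(x')$ has a positive derivative. So between the cones, the equation $x_n=\tau\rho_\tau(x')$ defines an analytic function $\tau(x)\in(t_1,t_2)$. We put $\tau=t_i$ on $E_i$, and define
\begin{equation}\label{U}
U(x):=q_{\tau(x)}(x).
\end{equation}
Between the cones $\Phi_n(\tau)x_n^2=\tau^2\Phi_n(\tau)\rho_\tau^2$. Hence $U$ extends analytically across $\{x_n=0\}\setminus\{0\}$, where it vanishes.

\begin{lemma}\label{explicit}
The function $U$ is $C^{1,1}$, homogeneous of degree two, and harmonic outside $E_1\cup E_2$. Moreover $U\ge q_{t_1}$ in $\{x_n\le0\}$ and $U\le q_{t_2}$ in $\{x_n\ge0\}$.

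If $\Phi_n(t_1)<\Phi_n(t_2)$, then the obstacles $q_{t_1},q_{t_2}$ satisfy \eqref{data}, and $U$ is a homogeneous solution with coincidence sets $E_1,E_2$.
\end{lemma}

\begin{proof}
Consider a point between the cones with $x_n\ne0$. There $\sum_{j\le n}x_j^2/(b_j-\tau^2)=0$. By \eqref{Phiprime} this means that $\partial_tq_t(x)=0$ at $t=\tau$, so
\[
\partial_jU=\Phi_j(\tau)x_j .
\]
Thus $\nabla U$ is continuous across $\partial E_i$, and $U\in C^{1,1}$. Put $y_j=x_j/(b_j-\tau^2)$. Implicit differentiation gives $\nabla\tau=-y/(\tau|y|^2)$, and therefore
\[
\Delta U=D(\tau)/\tau+D(\tau)\,y\cdot\nabla\tau=0 .
\]

The function $\Phi_n$ decreases on each side of $0$, and $\tau$ has the sign of $x_n$. Hence $\partial_n(U-q_{t_i})=(\Phi_n(\tau)-\Phi_n(t_i))x_n$ is positive between the cones wherever $x_n$ has the sign of $t_i$. If $\Phi_n(t_1)<\Phi_n(t_2)$, it is positive for both signs of $x_n$. Integrating in $x_n$ from $\partial E_i$ gives the remaining claims.
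\end{proof}

\begin{definition}
A homogeneous solution $u$ is confocal if, in suitable orthonormal coordinates, $u=cU+h$ and $p^i=cq_{t_i}+h$, where $c>0$ and $h$ is a harmonic quadratic form. We call $e_n$ its axis. It is an eigenvector of $A$.
\end{definition}

\begin{example}\label{ex}
Let $n=3$ and $b_1=b_2=1$. Then $\Phi_3(t)=1/t-\artanh t$, and between the cones
\[
U=\tfrac14|x|^2\big(3\tau+(1-3\tau^2)\artanh\tau\big),\qquad\tau=x_3/|x| .
\]
The example in \cite{Ale} has $t_1=-t_2$ and is odd. The choice $t_1=-3/7$, $t_2=5/7$ gives a solution with $\lambda_2=-\lambda_1=343/120$ whose two cones have different openings.
\end{example}

The next inequality is the key to Case 1.

\begin{lemma}\label{product}
For $j<n$ and $t>0$ we have $t^2\Phi_n\le(b_j-t^2)\Phi_j$, and $\Phi_j\Phi_n$ is nonincreasing.
\end{lemma}

\begin{proof}
The function $F=(b_j-t^2)\Phi_j-t^2\Phi_n$ tends to zero as $t\to0$, and
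\[
F'=2(D-t\Phi_j-t\Phi_n)=2t\sum_{l\ne j,n}\Phi_l\ge0 .
\]
Hence $F\ge0$, and $(\Phi_j\Phi_n)'=-DF/\big(t^2(b_j-t^2)\big)\le0$.
\end{proof}

We shall also need to prescribe the parameters in two different ways.

\begin{lemma}\label{match}
Let $a_1,\dots,a_{n-1}>0$. One can choose $b_j$, $t_i$ and $c>0$ so that
\begin{equation}\label{tangential}
c\big(\Phi_j(t_2)-\Phi_j(t_1)\big)=a_j\qquad\text{for all }j<n,
\end{equation}
and so that, in addition, whichever one of the following we wish holds:
\begin{enumerate}[(i)]
\item $t_2=-t_1=1$ and $2c\,\Phi_n(1)=a_n$, for a given $a_n>0$;
\item $\E[x_n^2\chi_{E_i}]=\theta_i$ for $i=1,2$, for given $\theta_1,\theta_2\in(0,\frac12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t_2=1$ and $t_1=-r$, with $r\in[0,1]$. For fixed $(r,c)$, the equations \eqref{tangential} say that $b$ is a critical point of
\[
b\mapsto c\int_{-r}^1D(s)\,ds+\frac12\sum_{j<n}a_jb_j .
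\]
This function is lower semicontinuous and coercive on $[1,\infty)^{n-1}$. Its Hessian is positive definite in the interior, because that of $\log D$ is. A minimiser cannot have $b_j=1$, since the one-sided derivative in $b_j$ would be $-\infty$ there. Thus \eqref{tangential} has a unique solution $b\in(1,\infty)^{n-1}$, and it depends continuously on $(r,c)$.

The following two limits are uniform in $r$. As $c\to0$ we have $\Phi_j(1)\ge a_j/(2c)\to\infty$, so $\min_{j<n}b_j\to1$. As $c\to\infty$ we have $D(0)/b_j\le\Phi_j(1)\to0$, so $\max b_j\to\infty$. In fact all $b_j$ with $j<n$ then tend to infinity, because \eqref{tangential} implies
\begin{equation}\label{ratio}
(b_j-1)a_j\le c\int_{-r}^1D\,ds\le b_la_l\qquad(j,l<n).
\end{equation}

(i) Let $r=1$. By Lemma \ref{product}, $2c\,\Phi_n(1)\le\min_{j<n}(b_j-1)a_j$, which tends to $0$ as $c\to0$. On the other hand $2c\,\Phi_n(1)=2cD(1)-\sum_{j<n}a_j$, which tends to $\infty$ as $c\to\infty$ by \eqref{ratio}. The intermediate value theorem applies.

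(ii) By symmetry we may assume that $\theta_2\le\theta_1$. Put $\theta(t)=\E[x_n^2\chi_{\{x_n\ge t\rho_t\}}]$, so that $\theta(0)=\frac12$. We need a common zero of
\[
F_1(r,c)=\theta(1)-\theta_2,\qquad
F_2(r,c)=\frac{1-2\theta(r)}{1-2\theta(1)}-\frac{1-2\theta_1}{1-2\theta_2}.
\]
By the limits above, $F_1<0$ for small $c$ and $F_1>0$ for large $c$, for all $r$. Also $F_2<0$ at $r=0$ and $F_2\ge0$ at $r=1$. The Poincar\'e--Miranda theorem gives a common zero, and it has $r>0$.
\end{proof}

\subsection{Reflections}

In the rest of this section $u$ is two-sided. We denote by $\sigma_j$ the reflection $x_j\mapsto-x_j$.

\begin{lemma}\label{sign}
Let $\hat u$ be a homogeneous solution with the same obstacles as $u$, and let $z=u-\hat u$. If $z(-x)=z(x)$, then $z$ does not change sign. If $z\circ\sigma_j=-z$, then $x_jz$ does not change sign.
\end{lemma}

\begin{proof}
By \eqref{dop}, $z\Delta z\ge0$ a.e. Let $\ell=1$ in the first case and $\ell=x_j$ in the second, and put $z_\pm=z\chi_{\{\pm\ell z>0\}}$. Then
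\[
B(z_\pm,z_\pm)=\E[z_\pm\Delta z]\ge0,\qquad B(z_+,z_-)=0 .
\]
Suppose that neither $z_+$ nor $z_-$ vanishes identically. Choose $s>0$ with $\E[\ell(z_++sz_-)]=0$. The other moments in (H2) vanish by parity, so $z_++sz_-$ is a nonzero harmonic quadratic form. Hence $z\ne0$ and $\Delta z=0$ a.e. But $\Delta u=\Delta\hat u$ forces $\hat u=p^1=u$ a.e.\ on $\C_1$, a contradiction.
\end{proof}

Let $m:=\E\nabla w=\E[xw]$. Choose an orthonormal basis in which $A=\operatorname{diag}(a_j)$, all $m_j\ge0$, and $m$ has at most one nonzero coordinate in each eigenspace of $A$. We call the index $j$ \emph{active} if $m_j>0$. Different active indices belong to different eigenvalues.

\begin{lemma}\label{moves}
In this basis $N$ is diagonal, and $w$ is even in $x_j$ if and only if $j$ is not active. Furthermore:
\begin{enumerate}
\item[(P)] Let $x\in\C_2$ with $x_j\le0$, or $x\in\C_1$ with $x_j\ge0$. Then $x$ stays in the same coincidence set when $x_j$ is multiplied by any number in $[-1,1]$. If $j$ is not active, no sign condition on $x_j$ is needed.
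\end{enumerate}
\end{lemma}

\begin{proof}
The function $p^1+w\circ\sigma_j$ is a solution with the same obstacles, and $\E[x_j(w-w\circ\sigma_j)]=2m_j$. By Lemma \ref{sign},
\begin{equation}\label{polar}
x_j(w-w\circ\sigma_j)\ge0,
\end{equation}
with equality everywhere exactly when $m_j=0$. Let $i\ne j$. If $a_i\ne a_j$, then $N_{ij}=0$ because $AN=NA$. If $a_i=a_j$, then $N_{ij}=0$ because $w$ is even in one of the two variables.

By \eqref{polar}, $\partial_jw\ge0$ on $\{x_j=0\}$. The same is true on $(\C_1\cup\C_2)\cap\{x_j>0\}$, where $\partial_jw$ equals $0$ or $a_jx_j$. Let $\xi$ be the odd extension of $(\partial_jw)_-$ from $\{x_j>0\}$. It is Lipschitz, and harmonic where it does not vanish, so $B_1(\xi,\xi)=0$. By (H1), $\xi$ is a multiple of $x_j$. Since $\partial_jw(e_j)=2w(e_j)\ge0$, we get $\xi=0$.

Thus $\partial_jw\ge0$ in $\{x_j>0\}$. The same argument for $u^*$ gives $\partial_jv\le0$ in $\{x_j<0\}$. Together with \eqref{polar}, this proves (P).
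\end{proof}

\begin{lemma}\label{uc}
Let $L$ be a subspace of codimension at least two, $G=\{w>0\}\setminus L$, and $z=w-w\circ\sigma_j$. Assume that $z$ is harmonic near each of its zeros in $G$, and that these zeros form a set of positive measure. Then $j$ is not active.
\end{lemma}

\begin{proof}
By analyticity, the interior of $\{z=0\}\cap G$ is nonempty and relatively closed in $G$. The set $G$ is connected by Lemma \ref{matrix}(c). So $z=0$ in $\{w>0\}$, and hence $z\le0$ everywhere. Since $z$ is odd in $x_j$, it vanishes.
\end{proof}

\begin{lemma}\label{spread}
If $j$ is active and $0\ne\ell\perp e_j$, then $|\C_i\cap\{\ell\cdot x<0\}|>0$ for $i=1,2$.
\end{lemma}

\begin{proof}
It suffices to take $i=2$. Since $N$ is diagonal,
\[
0=2Ne_j\cdot\ell=\E\big[(\ell\cdot x)\,x_j(\mu_2-\mu_2\circ\sigma_j)\big].
\]
If the claim fails, the integrand is nonnegative a.e.\ by (P), so $\mu_2=\mu_2\circ\sigma_j$ a.e. Then $w-w\circ\sigma_j$ vanishes a.e.\ on $\C_2$, and it is harmonic in $\{w>0\}\cap\{w\circ\sigma_j>0\}$. This contradicts Lemma \ref{uc} with $L=\{0\}$.
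\end{proof}

\subsection{Double-cone solutions}

\begin{theorem}\label{criterion}\textbf{(Characterisation of confocal solutions)}\\
Let $n\ge2$, let the obstacles satisfy \eqref{data}, and let $u$ be two-sided. The following are equivalent.
\begin{enumerate}[(a)]
\item $u$ is confocal.
\item One of the sets $\C_1,\C_2$ is convex.
\item One of the sets $\C_1,\C_2$ lies in a halfspace $\{x\cdot e\ge0\}$, where $e$ is an eigenvector of $A$.
\item At most one index is active.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (c).

\textit{(c) implies (d).} Of two active basis vectors, at least one is orthogonal to $e$. This is excluded by Lemma \ref{spread}.

\textit{(b) implies (d).} Let $\C_2$ be convex, and let $j$ be active. By Lemma \ref{spread}, no supporting hyperplane of $\C_2$ contains $e_j$. So the line $\R e_j$ meets the interior of $\C_2$, and $e_j\in\C_2$ by (P). Choose $\ell\ne0$ with $\C_2\subset\{\ell\cdot x\ge0\}$. Then $\ell_j>0$. Since $\C_2+\R_+e_j\subset\C_2$, integration along the lines parallel to $e_j$ gives
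\[
N_{jj}\ell_j=-\lambda_2\int_{\C_2}\partial_j(g\,\ell\cdot x)\,dx\ge0 .
\]
By Lemma \ref{matrix}(a), this can happen for at most one $j$.

\textit{(d) implies (a).} We may assume that $w$ is even in $x_1,\dots,x_{n-1}$. By (P), $x\in\C_i$ implies $(0,x_n)\in\C_i$. The two cones have positive measure and meet only at the origin. So, after a reflection if necessary,
\[
\C_1\subset\{x_n\le0\},\qquad\C_2\subset\{x_n\ge0\}.
\]
By Lemma \ref{matrix}(b), $\theta_i:=\E[x_n^2\chi_{\C_i}]\in(0,\frac12)$.

Take the parameters from Lemma \ref{match}(ii). We mark with a tilde the quantities that belong to $cU$ and $cq_{t_i}$, with $\tilde\mu_i=|\tilde\lambda_i|\chi_{E_i}$. Define
\[
z:=w-\tilde w-\tfrac12(a_n-\tilde a_n)h_2=
\begin{cases}w-\tilde w&\text{in }H_1:=\{x_n<0\},\\ \tilde v-v&\text{in }H_2:=\{x_n>0\}.\end{cases}
\]
With $d_i:=\tilde\lambda_i-\lambda_i$ we have
\[
\Delta z=d_1+\tilde\mu_1-\mu_1\ \text{ in }H_1,\qquad \Delta z=d_2+\mu_2-\tilde\mu_2\ \text{ in }H_2 .
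\]
By Lemma \ref{explicit}, $\tilde w\ge0$ in $H_1$ and $\tilde v\ge0$ in $H_2$, whatever the sign of $\tilde a_n$. It follows that $z\Delta z\ge d_iz$ in $H_i$. Moreover,
\[
2\E[z\chi_{H_i}]=B(z,h_i)=\E[h_i\Delta z]=d_i(\tfrac12-\theta_i),
\]
and $B(z,k_j)=0$ by parity. Lemma \ref{crease} now yields
\[
\sum_i\tfrac12d_i^2(\tfrac12-\theta_i)\le B(z,z)\le\sum_id_i^2(\tfrac12-\theta_i)^2 .
\]
Since $0<\frac12-\theta_i<\frac12$, we get $d_1=d_2=0$, and $z$ is a harmonic quadratic form. Then $\mu_1=\tilde\mu_1$ a.e., so $z$ vanishes on $E_1$, and $z\equiv0$. Finally $a_n=\tilde a_n$, because $\tr A=\lambda_2-\lambda_1$. Hence $u=cU+h$ and $p^i=cq_{t_i}+h$, where $h=p^1-cq_{t_1}$ is harmonic.
\end{proof}

\section{Classification of blow-ups, Case 1}

Assume that $\lambda_1+\lambda_2=0$. Subtracting the harmonic polynomial $(p^1+p^2)/2$, we may take
\[
p^2=-p^1=p:=\tfrac14Ax\cdot x .
\]
We begin with the odd solutions, that is, those with $u(-x)=-u(x)$.

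\begin{proposition}\label{odd}
Every odd homogeneous solution $u\not\equiv0$ is confocal. Each unit eigenvector of $A$ is the axis of exactly one such solution.
\end{proposition}

\begin{proof}
\textit{Step 1: Choice of a hyperplane.} The function $e\mapsto\E[(x\cdot e)_+^2\Delta u]$ is odd and of class $C^1$. Take as $e_n$ a point where it attains its maximum on the unit sphere. Since $2x_j(x_n)_+=k_j+x_jx_n$, and $x_jx_n$ is harmonic, we obtain
\begin{equation}\label{critical}
B(u,h_2)\ge0,\qquad B(u,k_j)=0\quad(j<n).
\end{equation}
We do not know yet that $e_n$ is an eigenvector of $A$. After a rotation of $x'$,
\[
p=\tilde p+\tfrac12(\beta\cdot x')x_n,\qquad\tilde p=\tfrac14\sum_{j\le n}a_jx_j^2,
\]
where in this proof $a_j>0$ are the diagonal entries of $A$. Since $A$ is positive definite,
\begin{equation}\label{schur}
\sum_{j<n}\frac{\beta_j^2}{a_ja_n}<1 .
\end{equation}
Lemma \ref{match}(i) provides an odd confocal solution $\tilde u=cU$ for the obstacles $\pm\tilde p=\pm cq_1$.

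\textit{Step 2: A competitor with a crease.} We claim that the odd function
\[
V:=\tilde u+\tfrac12(\beta\cdot x')|x_n|
\]
satisfies $|V|\le p$. It is enough to prove that $V\le p$. If $x_n\ge0$, then $p-V=\tilde p-\tilde u\ge0$. If $x_n<0$, then $\tilde u(x)=-cq_t(x)$ for some $t\in(0,1]$, and
\[
p(x)-V(x)=\frac12\sum_{j\le n}\alpha_jx_j^2+(\beta\cdot x')x_n,\qquad\alpha_j:=c\big(\Phi_j(1)+\Phi_j(t)\big).
\]
All the $\Phi_j$ are positive on $(0,1]$, since $\Phi_n$ decreases and $\Phi_n(1)>0$. The arithmetic--geometric mean inequality and Lemma \ref{product} give, for $j<n$,
\[
\alpha_j\alpha_n\ge4c^2\big(\Phi_j(1)\Phi_n(1)\,\Phi_j(t)\Phi_n(t)\big)^{1/2}\ge4c^2\Phi_j(1)\Phi_n(1)=a_ja_n .
\]
By \eqref{schur}, $\sum_{j<n}\beta_j^2/(\alpha_j\alpha_n)<1$. So the quadratic form above is positive definite, and the claim follows.

\textit{Step 3: Comparison.} By \eqref{critical} and Step 2,
\[
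|B(u,\tilde u)|=|B(u,V)|=|\E[V\Delta u]|\le\E[p|\Delta u|]=B(u,u).
\]
Since $|\Delta\tilde u|$ is even in $x'$, we also have
\[
|B(u,\tilde u)|=|\E[u\Delta\tilde u]|\le\E[p|\Delta\tilde u|]=\E[\tilde p|\Delta\tilde u|]=B(\tilde u,\tilde u).
\]
Hence $z=u-s\tilde u$ satisfies $B(z,z)\ge0$ for every $s\in\R$.

As $B(\tilde u,h_2)>0$, we can choose $s\ge0$ so that $B(z,h_2)=0$. Then $B(z,h_1)=0$ because $z$ is odd. Also $B(z,k_j)=0$, by \eqref{critical} and the symmetry of $\tilde u$. By Lemma \ref{crease}, $z$ is a quadratic form. Being odd, it vanishes.

Thus $u=s\tilde u$ with $s>0$. Comparing the Laplacians on $E_2$, and using $\Delta p=\Delta\tilde p$, we find that $s=1$ and that $p=u=\tilde p$ on $E_2$. So $\beta=0$, and $u=\tilde u$ is confocal.

Finally, let $e_n$ be any unit eigenvector of $A$. Then $\beta=0$, and $\tilde u$ is an odd solution with axis $e_n$. Any odd confocal solution with this axis satisfies \eqref{critical}, so it equals $\tilde u$ by Step 3.
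\end{proof}

Example \ref{ex} shows that two-sided solutions need not be odd. We handle them by proving that each one is ordered with an odd solution.

\begin{theorem}\label{case1}
Let $n\ge2$, and let the obstacles satisfy \eqref{data} and $\lambda_1+\lambda_2=0$. Then every homogeneous solution is a polynomial, a halfspace solution or a confocal solution.
\end{theorem}

\begin{proof}
Let $u$ be two-sided. The solution $u^*$ now has the same obstacles as $u$, and $u-u^*$ is even. By Lemma \ref{sign}, after exchanging $u$ and $u^*$ if necessary, we have $u\le u^*$.

For $\psi\in L^2(\partial B_1)$, let $T\psi$ be the minimiser of
\[
\int_{\partial B_1}|\nabla\phi|^2+\phi^2-2(2n+1)\psi\phi
\]
over $\phi\in W^{1,2}(\partial B_1)$ with $|\phi|\le p$. The map $T$ is continuous and compact on $L^2$. It preserves order, by the comparison principle for coercive variational inequalities, and it preserves oddness, by uniqueness. The obstacles are smooth and disjoint on the sphere, so the fixed points of $T$ are $C^{1,1}$. They are exactly the traces of the homogeneous solutions.

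It follows that $T$ maps the closed, bounded, convex set $\{\psi\text{ odd}:u\le\psi\le u^*\}$ into itself. This set contains $(u+u^*)/2$. Schauder's theorem gives an odd homogeneous solution $\bar u\ge u$. Then $\C_2\subset\{\bar u=p\}$, and in particular $\bar u\not\equiv0$. By Proposition \ref{odd}, $\C_2$ lies in a halfspace whose normal is an eigenvector of $A$. Theorem \ref{criterion} shows that $u$ is confocal.
\end{proof}

\section{Classification of blow-ups, Case 2}

We use the following estimate of Caffarelli \cite{Caf}. If $\phi\ge0$ solves $\Delta\phi=\chi_{\{\phi>0\}}$ near a free boundary point $x_0$, then $\liminf\partial_{ee}\phi(x)\ge0$ for every $e$, as $x\to x_0$ within $\{\phi>0\}$.

\begin{theorem}\label{case2}
The conclusion of Theorem \ref{case1} holds for all obstacles satisfying \eqref{data} such that at most one of the distinct eigenvalues of $A$ is less than $\min(|\lambda_1|,\lambda_2)$.
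\end{theorem}

\begin{proof}
Let $u$ be two-sided. We may assume that $|\lambda_1|\le\lambda_2$.

We first show that $v$ is convex in each unit direction $e$ with $Ae\cdot e\ge|\lambda_1|$. The function $\partial_{ee}v=Ae\cdot e-\partial_{ee}w$ is harmonic and homogeneous of degree zero in $\Omega_{12}$. Its lower limit at $\varGamma_2\setminus\{0\}$ is nonnegative by Caffarelli's estimate. At $\varGamma_1\setminus\{0\}$, the same estimate and $\Delta w=|\lambda_1|$ give $\limsup\partial_{ee}w\le|\lambda_1|$. The minimum principle on the sphere yields $\partial_{ee}v\ge0$ in $\Omega_{12}$. This inequality also holds a.e.\ on $\C_1\cup\C_2$.

Suppose that at least two indices are active. Let $i$ be the active index with the smallest eigenvalue, and let $j$ be another one. By Lemma \ref{spread} there is $x\in\C_2$ with $x_i<0$ and $x_j\ne0$. Using (P), we replace $x_i$ and all the inactive coordinates by zero. We obtain a point $0\ne y\in\C_2$ with $y_i=0$. By the hypothesis on the eigenvalues, $Ay\cdot y\ge|\lambda_1||y|^2$.

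For every $x$, the function $t\mapsto v(x+ty)$ is therefore convex. For $t\ge0$ it is bounded by $C|x|^2$, because $v$ and $\nabla v$ vanish at $ty$ and $D^2v$ is bounded. Hence $y\cdot\nabla v\le0$ everywhere. On $\C_1$ this reads $Ay\cdot x\le0$. Since $Ay\perp e_i$, this contradicts Lemma \ref{spread}. So at most one index is active, and Theorem \ref{criterion} applies.
\end{proof}

\section{Classification of blow-ups, Case 3}

\begin{theorem}\label{case3}
The conclusion of Theorem \ref{case1} holds for all obstacles satisfying \eqref{data} such that $A$ has at most two distinct eigenvalues.
\end{theorem}

\begin{proof}
Let $u$ be two-sided. At most two indices are active. By Theorem \ref{criterion} it is enough to exclude the case of exactly two, say $1$ and $2$. Let $\Pi$ be the plane spanned by $e_1,e_2$. By (P), each $\C_i$ contains its own projection onto $\Pi$. Lemma \ref{spread} and (P) give
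\[
e_1,e_2\in\C_2,\qquad-e_1,-e_2\in\C_1 .
\]

Suppose that each $\C_i$ contains a line of $\Pi$ through the origin. These lines are not coordinate axes. So by (P) there are $s_i>0$ with $\pm(e_1-s_ie_2)\in\C_i$. If $s_1\le s_2$, then (P) gives $e_1-s_1e_2\in\C_2$. If $s_2\le s_1$, it gives $-e_1+s_2e_2\in\C_1$. Both contradict $\C_1\cap\C_2=\{0\}$.

We may therefore assume that $\C_2$ contains no such line. Projecting onto $\Pi$, we see that
\begin{equation}\label{noline}
x\ \text{ and }\ \sigma_1\sigma_2x\ \text{ are not both in }\C_2,\qquad\text{for }x\notin\Pi^\perp .
\end{equation}
Let $\chi=\chi_{\C_2}$ and $\Theta=\chi-\chi\circ\sigma_1-\chi\circ\sigma_2+\chi\circ\sigma_1\sigma_2$. Where $x_1,x_2>0$, at most one of $\chi\circ\sigma_1$ and $\chi\circ\sigma_2$ is nonzero by \eqref{noline}, and each is at most $\chi$ by (P). By symmetry, $x_1x_2\Theta\ge0$ everywhere. Since $\lambda_2\E[x_1x_2\Theta]=4N_{12}=0$, we get $\Theta=0$ a.e.

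We now apply Lemma \ref{uc} with $j=1$ and $L=\Pi^\perp$. Let $x\in G$ be a zero of $z=w-w\circ\sigma_1$. Then $x$ and $\sigma_1x$ are both in $\Omega_{12}$ or both in $\C_2$. In the first case $z$ is harmonic near $x$. In the second case the last two terms of $\Theta$ vanish near $x$ by \eqref{noline}. So $\chi=\chi\circ\sigma_1$ a.e.\ near $x$, and again $z$ is harmonic there.

Finally, $z=0$ on $\C_2\cap\{x_1<0\}$, which has positive measure by Lemma \ref{spread}. Hence the index $1$ is not active, a contradiction.
\end{proof}

\section{Perturbation of the obstacles}

\begin{theorem}\label{open}
Among the pairs $(p^1,p^2)$ satisfying \eqref{data}, those for which every two-sided solution is confocal form an open set.
\end{theorem}

\begin{proof}
Suppose that $(p^1_k,p^2_k)$ converges to a pair in this set, and that $u_k$ are two-sided solutions that are not confocal. The Laplacians are uniformly bounded, so a subsequence converges in $C^1_{loc}$ to a homogeneous solution $u$. On the unit sphere, the nonempty coincidence sets $\C_i^k$ of $u_k$ eventually lie in any given neighbourhood of $\C_i$. In particular $\C_i\ne\{0\}$.

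Let $\nu_k$ be a unit eigenvector for the positive eigenvalue of $N_k$. By Lemma \ref{matrix} this eigenvalue is simple, and $\nu_k$ is also an eigenvector of $A_k$. We treat the three possibilities for $u$ in turn.

\textit{$u$ is confocal with axis $e$.} For large $k$ we have $\mu_2^k=\chi_{\{x\cdot e>0\}}\Delta u_k$, so $N_k\to N$. By symmetry and Lemma \ref{matrix}(a), $e$ belongs to the positive eigenvalue of $N$. With a suitable choice of signs, $\nu_k\to e$. Thus $\C_2^k\subset\{x\cdot\nu_k\ge0\}$ for large $k$, which contradicts Theorem \ref{criterion}.

\textit{$u$ is a halfspace solution,} say $w=\frac12|\lambda_1|(x\cdot e)_+^2$. On $\C_2$ we have $Ax=\nabla w\in\R_+e$, so $\C_2$ is a ray $\R_+y$ with $|y|=1$. Hence $N_k/\E\mu_2^k\to n\,y\otimes y-I$, and we may assume that $\nu_k\to y$. We reach the same contradiction.

\textit{$u$ is a polynomial.} Then $\C_1$ and $\C_2$ are nonzero subspaces with trivial intersection, so both are proper. Divide the two matrices $\E[x\otimes x\,\mu_i^k]$ by the sum of their traces, and pass to a subsequence. The limits $M_i\ge0$ are not both zero, and the range of $M_i$ lies in $\C_i$. By \eqref{N}, $M_1-M_2=sI$ for some $s\in\R$. If $s\ne0$, one of the $M_i$ is invertible. If $s=0$, both vanish. Neither is possible.
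\end{proof}

\section{Optimal regularity of the free boundary in $\R^2$}

Let $n=2$, and let $u$ be a solution of \eqref{dop} in $B_1$ with a two-sided blow-up $u_0$. We use the following results of \cite{Ale}.
\begin{itemize}
\item The noncoincidence set of $u_0$ consists of two sectors of opening $\vartheta\in(0,\pi)$, and $u_0$ is a harmonic polynomial in each of them. The value $\vartheta=\pi/2$ occurs only if $\lambda_1+\lambda_2=0$.
\item The blow-up is unique. Near the origin, $\Omega_{12}$ consists of two curvilinear sectors, bounded by four $C^{1,\gamma}$ arcs tangent to the edges of the sectors of $u_0$.
\end{itemize}

Fix one of the curvilinear sectors, $\mathcal S$. After an orthogonal change of variables, and with $z=x_1+ix_2$, its tangent sector is $\Sigma=\{0<\arg z<\vartheta\}$, and its side on $\varGamma_1$ is tangent to the positive real axis. Let $q$ be the polynomial that equals $u_0$ in $\Sigma$. Since $u_0\in C^1$,
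\begin{equation}\label{pq}
p^1-q=\tfrac{\lambda_1}2(\im z)^2,\qquad p^2-q=\tfrac{\lambda_2}2\big(\im(e^{-i\vartheta}z)\big)^2 .
\end{equation}
Fix $c\in\mathbb C$ such that
\begin{equation}\label{c}
\im c=1/\lambda_1,\qquad\im(ce^{-2i\vartheta})=1/\lambda_2 .
\end{equation}
These equations are independent if $\vartheta\ne\pi/2$, and they coincide if $\vartheta=\pi/2$. So such a number exists.

\begin{theorem}\label{plane}\textbf{(All solutions near a double-cone point)}\\
There is a series
\begin{equation}\label{series}
F(\zeta)=\sum_{k\in\mathbb N,\ k\pi/\vartheta>2}d_k\,\zeta^{k\pi/\vartheta-1},\qquad d_k\in\R,
\end{equation}
convergent for small $|\zeta|$, with the following properties. The map $Z(\zeta):=\zeta+cF(\zeta)$ is a homeomorphism from a neighbourhood of $0$ in $\overline\Sigma$ onto a neighbourhood of $0$ in $\overline{\mathcal S}$, and
\begin{equation}\label{formula}
(u-q)(Z(\zeta))=\im\int_0^\zeta F\,dZ .
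\end{equation}
Conversely, given $u_0$, any two such convergent series, one for each sector, arise from a solution in a small ball whose blow-up is $u_0$.
\end{theorem}

\begin{proof}
The function $G:=2i\,\partial_z(u-q)$ is holomorphic in $\mathcal S$ and continuous up to the boundary. Uniqueness of the blow-up and tangency of the arcs give $G(z)=o(|z|)$. Since $\nabla u=\nabla p^i$ on $\varGamma_i$, \eqref{pq} shows that
\begin{equation}\label{bc}
G=\lambda_1\im z\ \text{ on the first arc},\qquad
e^{i\vartheta}G=\lambda_2\im(e^{-i\vartheta}z)\ \text{ on the second}.
\end{equation}
Put $\zeta(z):=z-cG(z)=z+o(|z|)$. By \eqref{c} and \eqref{bc}, $\zeta$ is real on the first arc and $e^{-i\vartheta}\zeta$ is real on the second. So near the origin, $\zeta$ maps the two arcs into the two edges of $\Sigma$.

Let $r$ be small. On the circular part of $\partial(\mathcal S\cap B_r)$ we have $|\zeta|>r/2$, and $\arg\zeta$ changes from $0$ to $\vartheta$. Hence the image of the whole boundary has winding number one around the points of $\Sigma\cap B_{r/2}$, and zero around those of $B_{r/2}\setminus\overline\Sigma$. By the argument principle and the open mapping theorem, $\zeta$ maps $\mathcal S\cap B_r\cap\{|\zeta|<r/2\}$ conformally onto $\Sigma\cap B_{r/2}$.

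Let $Z$ be the inverse map and $F:=G\circ Z$, so that $Z=\zeta+cF$. When $\zeta$ approaches an edge, $Z(\zeta)$ approaches the corresponding arc. By \eqref{bc}, the imaginary part of the bounded function $\zeta F(\zeta)$ then tends to zero. By Schwarz reflection, $\zeta F$ is a convergent power series in $\zeta^{\pi/\vartheta}$ with real coefficients. Since $F=o(|\zeta|)$, we obtain \eqref{series}.

In particular $Z$ is $C^1$ up to the boundary, with $Z'(0)=1$. As $\overline\Sigma$ is convex, $Z$ is injective on it near $0$. Formula \eqref{formula} follows by integrating $G$.

For the converse, let $F$ be given. Define $\mathcal S$ near $0$ as the image of $\Sigma$ under $Z$, and define $u$ there by \eqref{formula}. Then $2i\,\partial_z(u-q)=F\circ Z^{-1}$, and \eqref{bc} follows from \eqref{c}. Hence $\nabla u=\nabla p^i$, and so $u=p^i$, on the $i$-th arc.

Since $F'(0)=0$, we have $D^2u=D^2q+o(1)$ in $\mathcal S$. By \eqref{pq}, $\partial_{22}(u-p^1)>0$ near $0$. Integrating vertically from the first arc gives $u>p^1$ in $\mathcal S\cap\{\arg z<\vartheta/4\}$. In the rest of $\mathcal S$ near $0$ we have
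\[
u-p^1=\tfrac12|\lambda_1|(\im z)^2+o(|z|^2)>0,
\]
because $\vartheta<\pi$. In the same way $u<p^2$ in $\mathcal S$.

We carry out this construction in both sectors, and put $u=p^1$ and $u=p^2$ in the two remaining regions. The result is a $C^{1,1}$ solution of \eqref{dop} in a small ball, and its blow-up is $u_0$.
\end{proof}

For a non-integer $\alpha$ we write $C^\alpha:=C^{\lfloor\alpha\rfloor,\alpha-\lfloor\alpha\rfloor}$.

\begin{corollary}\label{optimal}
If $\pi/\vartheta$ is an integer, each of the four free boundary arcs extends to a real analytic curve through the origin. Otherwise the arcs are of class $C^\alpha$ up to the origin, where
\[
\alpha=\begin{cases}
\pi/\vartheta-1,&\vartheta<\pi/2,\\
2\pi/\vartheta-1,&\vartheta>\pi/2,\ \vartheta\ne2\pi/3,\\
7/2,&\vartheta=2\pi/3 .
\end{cases}
\]
For every blow-up $u_0$ with such an angle, this exponent is optimal.
\end{corollary}

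\begin{proof}
The arcs are the regular curves $t\mapsto Z(t)$ and $t\mapsto Z(te^{i\vartheta})$, $t\ge0$. If $\pi/\vartheta$ is an integer, then $Z$ is holomorphic at $0$. Otherwise $\alpha$ is the smallest non-integer exponent in \eqref{series}, which gives the regularity. Choosing $F=\zeta^\alpha$ in the converse part of Theorem \ref{plane}, we obtain the arc $x_2=\lambda_1^{-1}x_1^\alpha(1+o(1))$. It belongs to no better H\"older class.
\end{proof}

For instance, for the obstacles $p^1=-x_1^2-x_2^2$ and $p^2=2x_1^2$ considered in \cite{Ale}, the angle is $\pi/3$ or $2\pi/3$. The arcs are analytic in the first case. In the second they are $C^{3,1/2}$, and in general no better.

\addcontentsline{toc}{section}{\numberline{}References}
\end{document}
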